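# A short proof of the Furusho–Komori–Matsumoto–Tsumura formula for $p$-adic multiple $L$-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho, Komori, Matsumoto and Tsumura expressed the values of their $p$-adic multiple $L$-function at positive integers through $p$-adic twisted multiple star polylogarithms at roots of unity. The hard step in their proof is an overconvergence theorem, proved by induction on the weight for an auxiliary family of functions. We replace this step by one termwise integration. The proof covers every prime and all integer indices at once, and it gives an explicit radius of overconvergence.

## 1. Introduction

**Known results.** Coleman [C], extending Koblitz [K1], expressed the values of the Kubota–Leopoldt $p$-adic $L$-function at positive integers through $p$-adic polylogarithms. The main result of Furusho, Komori, Matsumoto and Tsumura [FKMT, Theorem 3.41] generalizes this to any depth $r$. They extended it to arbitrary integer indices in [FKMT2].

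One side of their formula is an integral against a $p$-adic measure. The other side is defined by Coleman integration. To compare them, one deforms the integral with a parameter $z$ and shows that the resulting function is overconvergent. In [FKMT, §§3.1–3.2] this takes three stages:

1. Congruences between Riemann sums show that the function is rigid analytic.
2. The function is split into $(p-1)^r$ "partial" polylogarithms, and their differential equations are derived.
3. The partial polylogarithms are shown to be overconvergent by a three-case induction on the weight, using Mittag-Leffler decompositions, residues and gluing.

I know of no shorter proof in the literature. Furusho and Jarossay [FJ] and Fan [Fa] give different formulas for the same $L$-values, as infinite series of multiple harmonic sums. Bannai, Hagihara, Yamada and Yamamoto [BHYY] generalize Coleman's formula in another direction, to totally real fields.

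**What is new.** We remove all three stages. We expand the integrand in binomial coefficients on each residue class modulo $p$ and integrate term by term. This gives the series of rational functions (7), which is overconvergent by a geometric bound. Partial polylogarithms, residues, gluing and the induction on the weight are not needed. The signs of the indices play no role, so the extension to all integers comes with no extra work. The same series shows that Coleman's depth-one radius $p^{-1/(p-1)}$ is valid in every depth (§4).

The whole proof is in §3. It uses no result of [FKMT]. Its only inputs are Koblitz's measure and the basic properties of Coleman functions, which are needed to state the theorem.

**Credit.** The overall plan is that of [C] and [FKMT], and our Step 3 is as in [FKMT]. Formula (5) is the standard Amice transform of Koblitz's measure. The link between binomial expansions and analytic continuation goes back to Amice and Fresnel [AF]; see also [J]. Expansion on residue classes is classical, and [FJ] applies it to these $L$-values by dividing the partial sums $x_1+\dots+x_j$ by $p$. We divide the variables $x_j$ themselves, so that the measure remains a product, and we keep $z$ free.

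## 2. The statement

Let $p$ be any prime, and normalize the absolute value on $\mathbb C_p$ by $|p|=1/p$. Let $\mu_d\subset\mathbb C_p$ be the group of $d$th roots of unity. Fix $r\ge1$, an index $n=(n_1,\dots,n_r)\in\mathbb Z^r$, and an integer $c>1$ prime to $p$. For $r$-tuples we write
$$w^x=\prod_j w_j^{x_j},\qquad \binom yh=\prod_j\binom{y_j}{h_j},\qquad \|h\|=h_1+\dots+h_r .$$

### The $L$-values

Let $w\in\mathbb C_p^r$ satisfy $|1-w_j|=1$ for all $j$. Then $|w_j|\le1$ and $|1-w_j^{p^N}|=1$ for all $N$. The product $\mathfrak m_w$ of Koblitz's measures [K2, Chapter 2] integrates a continuous function $g:\mathbb Z_p^r\to\mathbb C_p$ by
$$\int g\,d\mathfrak m_w=\lim_{N\to\infty}\ \frac{1}{\prod_j(1-w_j^{p^N})}\sum_{0\le x_1,\dots,x_r<p^N}g(x)\,w^x. \tag{1}$$
We have $|\int g\,d\mathfrak m_w|\le\sup|g|$, so uniformly convergent series can be integrated term by term.

Put $k_j(x)=x_1+\dots+x_j$ and
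$$f(x)=\begin{cases}\prod_j k_j(x)^{-n_j}&\text{if all }k_j(x)\text{ lie in }\mathbb Z_p^\times,\\ 0&\text{otherwise.}\end{cases}$$
Let $\Xi=(\mu_c\setminus\{1\})^r$. Every $\xi\in\Xi$ satisfies $|1-\xi_j|=1$, because $p\nmid c$. At the point in question, the definition of the $p$-adic multiple $L$-function [FKMT, Definition 1.16] reads
$$L(n):=L_{p,r}(n_1,\dots,n_r;\omega^{-n_1},\dots,\omega^{-n_r};1,\dots,1;c)=\sum_{\xi\in\Xi}\int f\,d\mathfrak m_\xi . \tag{2}$$
Here $\omega$ is the Teichmüller character.

### The polylogarithms

Fix $\xi\in\Xi$ and any branch of the $p$-adic logarithm. For $0<\lambda<1$ put
$$V_\lambda=\{z\in\mathbb C_p:\ |1-\xi_jz|>\lambda\text{ for all }j\},\qquad U_\lambda=\{z\in V_\lambda:\ \lambda<|z|<\lambda^{-1}\}.$$
Every $U_\lambda$ contains $1$. A function is *overconvergent* if it is rigid analytic on some $U_\lambda$.

Coleman constructed a $\mathbb C_p$-algebra $\mathcal C$ of locally analytic functions, each defined on some $U_\lambda$. Two functions are identified if they agree on a smaller $U_\lambda$. The following properties are standard; see [C], or [Fu, §2.1, in particular Proposition 2.4].

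* **(C1)** $\mathcal C$ contains the overconvergent functions, and $d/dz$ maps $\mathcal C$ onto itself. On an annulus $\lambda<|z|<1$ with $\lambda$ close to $1$, each element is a polynomial in $\log z$ with rigid analytic coefficients.
* **(C2)** *Uniqueness principle.* An element of $\mathcal C$ that vanishes on an annulus $\lambda<|z|<1$ is zero.

Let $\eta\in\mathbb C_p^r$ satisfy $|\eta_j\cdots\eta_r-\xi_j|<1$ for all $j$. The *$p$-adic twisted multiple star polylogarithm* is the element of $\mathcal C$ that is given on such an annulus by
$$\mathrm{Li}^\star_n(\eta;z)=\sum_{0<k_1\le\dots\le k_r}\frac{\eta_1^{k_1}\cdots\eta_r^{k_r}}{k_1^{n_1}\cdots k_r^{n_r}}\,z^{k_r}. \tag{3}$$

This is the usual iterated Coleman integral. Indeed, the series satisfy
$$z\frac{d}{dz}\mathrm{Li}^\star_{n_1,\dots,n_r}=\mathrm{Li}^\star_{n_1,\dots,n_r-1},\qquad
\mathrm{Li}^\star_{n_1,\dots,n_{r-1},0}(\eta;z)=\frac{\mathrm{Li}^\star_{n_1,\dots,n_{r-1}}(\eta_1,\dots,\eta_{r-2},\eta_{r-1}\eta_r;z)}{1-\eta_rz},$$
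where the numerator means $\eta_1z$ if $r=1$. So (3) is obtained from a multiple of $z$ by dividing by factors $1-\eta_j\cdots\eta_rz$ and applying $z\,d/dz$ or $\int_0^z(\cdot)\,dt/t$. By (C1) these operations can be performed in $\mathcal C$, with each constant of integration chosen to match the series. By (C2) the result is unique.

(For $n_r=1$ and $r\ge2$, the form to be integrated against is $dt/(t(1-\eta_rt))$. The arXiv text of [FKMT, 3.31–3.32] prints $\eta_r\,dt/(1-\eta_rt)$, which belongs to the non-star series. The function intended and used there is the continuation of (3); see their Definition 3.29 and Remark 3.33.)

### The theorem

For $I\subseteq\{1,\dots,r\}$, let $\mu_p^I$ be the set of $\rho\in\mu_p^r$ with $\rho_j=1$ for all $j\notin I$. Put $\xi_{r+1}=1$.

**Theorem.** *For every $n\in\mathbb Z^r$,*
$$L(n)=\sum_{\xi\in\Xi}\ \sum_{I\subseteq\{1,\dots,r\}}\Bigl(-\frac1p\Bigr)^{\#I}\sum_{\rho\in\mu_p^I}\mathrm{Li}^\star_n\Bigl(\frac{\rho_1\xi_1}{\xi_2},\dots,\frac{\rho_r\xi_r}{\xi_{r+1}};1\Bigr).$$

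For positive $n_j$ this is exactly [FKMT, Theorem 3.41]. There the term $I=\emptyset$ is written separately, and the other terms are indexed by $I=\{i_1<\dots<i_d\}$.

## 3. The proof

Fix $\xi\in\Xi$ and put
$$F(z)=\int f\,d\mathfrak m_{(\xi_1z,\dots,\xi_rz)} .$$
This is defined whenever $|1-\xi_jz|=1$ for all $j$. In particular it is defined for $|z|<1$ and for $z=1$. By (2), we must compute $F(1)$.

### Step 1. Two formulas for the measure

Let $|1-w_j|=1$ for all $j$, and put $u_j=w_j^p$. Writing $x=b+py$ in (1), with $b\in\{0,\dots,p-1\}^r$, gives
$$\int g\,d\mathfrak m_w=\sum_b w^b\int g(b+py)\,d\mathfrak m_u(y). \tag{4}$$

Next, for $h\in\mathbb Z_{\ge0}^r$,
$$\int\binom yh\,d\mathfrak m_u(y)=\prod_j\frac{u_j^{h_j}}{(1-u_j)^{h_j+1}}. \tag{5}$$
Both sides factor, so it suffices to prove this for $r=1$. The $N$th Riemann sum is then the coefficient of $T^h$ in
$$\frac1{1-u^{p^N}}\sum_{0\le y<p^N}u^y(1+T)^y=\frac{1-u^{p^N}(1+T)^{p^N}}{1-u^{p^N}}\cdot\frac1{1-u-uT}.$$
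The first factor on the right tends to $1$ coefficientwise, because $(1+T)^{p^N}$ does and $|1-u^{p^N}|=1$. The coefficient of $T^h$ in the second factor is $u^h/(1-u)^{h+1}$. This proves (5).

### Step 2. $F$ is overconvergent

Fix $b\in\{0,\dots,p-1\}^r$. For $t\in(p\mathbb Z_p)^r$, the function $f(b+t)$ is given by a power series in $\mathbb Z_p[[t_1,\dots,t_r]]$. Indeed, it is zero if $p$ divides some $k_j(b)$. Otherwise each $k_j(b)+k_j(t)$ is a unit of this ring.

Hence $f(b+py)=\sum_l A_{b,l}\,p^{\|l\|}y^l$ with $A_{b,l}\in\mathbb Z_p$. Each monomial $y^l$ is an integer combination of the $\binom yh$ with $h_j\le l_j$ for all $j$. The terms tend to zero uniformly on $\mathbb Z_p^r$, so we may regroup them:
$$f(b+py)=\sum_{h\in\mathbb Z_{\ge0}^r}C_{b,h}\,p^{\|h\|}\binom yh,\qquad C_{b,h}\in\mathbb Z_p. \tag{6}$$
Insert this in (4) and integrate term by term using (5). With $w_j=\xi_jz$, we obtain
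$$\boxed{\,F(z)=\sum_{b,h}C_{b,h}\prod_{j=1}^r\frac{w_j^{b_j}}{1-w_j^p}\left(\frac{p\,w_j^p}{1-w_j^p}\right)^{h_j}.} \tag{7}$$

We now bound the terms of this series on $V_\lambda$. Put $\theta=p^{-1/(p-1)}$, and let $\theta<\lambda<1$ and $z\in V_\lambda$. Every $\zeta\in\mu_p$ satisfies $|1-\zeta|\le\theta<|1-w_j|$, so
$$|1-w_j^p|=\prod_{\zeta\in\mu_p}|\zeta-w_j|=|1-w_j|^p\ge\lambda^p\max(1,|w_j|)^p .$$
Therefore the $(b,h)$ term of (7) has absolute value at most
$$|C_{b,h}|\,\lambda^{-pr}\,(p\lambda^p)^{-\|h\|}. \tag{8}$$
Choose $\lambda$ so close to $1$ that $p\lambda^p>1$. Then (7) converges uniformly on $V_\lambda$, and its terms are rational functions without poles there. So (7) extends $F$ to a rigid analytic function on $V_\lambda$. In particular $F\in\mathcal C$, by (C1).

### Step 3. Comparison on the open unit disc

Let $|z|<1$. The denominators in (1) tend to $1$, so
$$F(z)=\sum_{x\in\mathbb Z_{\ge0}^r}f(x)\prod_j(\xi_jz)^{x_j}
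=\sum_{\substack{0<k_1\le\dots\le k_r\\ p\,\nmid\, k_1\cdots k_r}}z^{k_r}\prod_j\frac{(\xi_j/\xi_{j+1})^{k_j}}{k_j^{n_j}},$$
where we substituted $k_j=x_1+\dots+x_j$. The indicator function of the condition $p\nmid k_1\cdots k_r$ is
$$\prod_j\Bigl(1-\frac1p\sum_{\zeta\in\mu_p}\zeta^{k_j}\Bigr)=\sum_I\Bigl(-\frac1p\Bigr)^{\#I}\sum_{\rho\in\mu_p^I}\rho_1^{k_1}\cdots\rho_r^{k_r}. \tag{9}$$
Thus, for $|z|<1$, we have an identity of convergent power series
$$F(z)=\sum_I\Bigl(-\frac1p\Bigr)^{\#I}\sum_{\rho\in\mu_p^I}\mathrm{Li}^\star_n\Bigl(\frac{\rho_1\xi_1}{\xi_2},\dots,\frac{\rho_r\xi_r}{\xi_{r+1}};z\Bigr). \tag{10}$$

The arguments $\eta_j=\rho_j\xi_j/\xi_{j+1}$ satisfy $|\eta_j\cdots\eta_r-\xi_j|=|\rho_j\cdots\rho_r-1|<1$. So every polylogarithm in (10) lies in $\mathcal C$. By Step 2, so does $F$. By (C2), the identity (10) holds in $\mathcal C$, and in particular at $z=1$. Summing over $\xi\in\Xi$ and using (2) proves the Theorem. ∎

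## 4. The radius of overconvergence

The overconvergence theorem [FKMT, Theorem 3.22] gives no radius. In depth one, Coleman [C, Proposition 6.2] obtained the radius $\theta=p^{-1/(p-1)}$. The series (7) gives the same radius in general.

**Proposition.** *For every $r$ and every $n\in\mathbb Z^r$, the series (7) defines a rigid analytic function on $V_\theta$.*

*Proof.* In one variable, $y^l$ is an integer combination of the monic polynomials $y(y-1)\cdots(y-i+1)=i!\binom yi$ with $i\le l$. So the coefficient $C_{b,h}$ in (6) is divisible by $h_1!\cdots h_r!$. For $\theta<\lambda<1$, the bound (8) is therefore at most
$$\lambda^{-pr}\prod_j|h_j!|\,(p\lambda^p)^{-h_j}.$$
We have $|i!|^{1/i}\to\theta$ as $i\to\infty$, and $\theta/(p\lambda^p)=(\theta/\lambda)^p<1$. So this bound tends to $0$ as $\|h\|\to\infty$. Hence (7) converges uniformly on $V_\lambda$ for every $\lambda\in(\theta,1)$. ∎

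No smaller constant works for all indices. For $r=n_1=1$, formula (10) shows that $F'$ is a rational function with a pole wherever $\xi_1z\in\mu_p\setminus\{1\}$. These points satisfy $|1-\xi_1z|=\theta$.

## Appendix. The other three theorems announced in [FKMT]

Nothing above depends on this appendix. The first two arguments are essentially those of [FKMT]. The third is shorter than theirs and removes a hypothesis.

Let $\gamma,s\in\mathbb Z_p^r$ and $a\in\mathbb Z^r$. Put $K_j=\gamma_1x_1+\dots+\gamma_jx_j$ and $\langle x\rangle=x/\omega(x)$. Define
$$W(x)=\prod_j\langle K_j\rangle^{-s_j}\omega(K_j)^{a_j}$$
if all $K_j$ are units, and $W(x)=0$ otherwise. By definition,
$$L_{p,r}(s;\omega^a;\gamma;c)=\int W\,d\widetilde{\mathfrak m}_c^{\otimes r},\qquad \widetilde{\mathfrak m}_c=\sum_{\zeta\in\mu_c\setminus\{1\}}\mathfrak m_\zeta .$$

**Non-positive integers** [FKMT, Theorem 2.1]. For $n\in\mathbb Z_{\ge0}^r$, the twisted multiple Bernoulli number $\mathfrak B(n;w;\gamma)$ is the coefficient of $\prod_j t_j^{n_j}/n_j!$ in $\prod_j(1-w_je^{\gamma_j(t_j+\dots+t_r)})^{-1}$.

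In one variable, (5) with $1+T=e^t$ gives the formal identity $\int e^{tx}d\mathfrak m_u=(1-ue^t)^{-1}$. Hence $\int\prod_jK_j^{n_j}\,d\mathfrak m_w=\mathfrak B(n;w;\gamma)$. Also $\zeta^x\,d\mathfrak m_u=d\mathfrak m_{\zeta u}$ for $\zeta\in\mu_p$, by (1). Inserting (9) with $k_j=K_j$ gives
$$L_{p,r}(-n;\omega^n;\gamma;c)=\sum_{\xi\in\Xi}\sum_I\Bigl(-\frac1p\Bigr)^{\#I}\sum_{\rho\in\mu_p^I}\mathfrak B\bigl(n;((\rho_j\cdots\rho_r)^{\gamma_j}\xi_j)_j;\gamma\bigr).$$

**Kummer congruences** [FKMT, Theorem 2.10]. Suppose $n_j\equiv n_j'\pmod{(p-1)p^{l-1}}$ for all $j$. Then the integrands defining $L_{p,r}(-n;\omega^n;\gamma;c)$ and $L_{p,r}(-n';\omega^{n'};\gamma;c)$ are congruent modulo $p^l$. Hence so are the integrals.

**Functional relations** [FKMT, Theorem 2.15]. Here $c$ may be any element of $\mathbb Z_p^\times$. The measure $\widetilde{\mathfrak m}_c$ is determined by its transform
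$$G(X)=\int X^x\,d\widetilde{\mathfrak m}_c=\frac1{X-1}-\frac c{X^c-1}\in\mathbb Z_p[[X-1]].$$
Let $\delta_0$ be the Dirac measure at $0$. Since $G(X)+G(X^{-1})=c-1$, the measure $\nu=\widetilde{\mathfrak m}_c+\frac{1-c}2\delta_0$ changes sign under $x\mapsto-x$. Also $W(-x)=(-1)^{a_1+\dots+a_r}W(x)$.

If $a_1+\dots+a_r\not\equiv r\pmod2$, it follows that $\int W\,d\nu^{\otimes r}=0$. Expanding the product measure gives
$$\sum_{J\subseteq\{1,\dots,r\}}\Bigl(\frac{1-c}2\Bigr)^{r-\#J}\int W\big|_{x_j=0\ (j\notin J)}\ \prod_{j\in J}d\widetilde{\mathfrak m}_c(x_j)=0 .$$
The terms with $1\notin J$ vanish. If $1\in J$, cut $\{1,\dots,r\}$ into consecutive blocks that start at the elements of $J$. The forms $K_i$ coincide within each block. So the integral is $L_{p,\#J}$ with parameters $(\gamma_j)_{j\in J}$, and with the $s_i$ and $a_i$ summed over the blocks. This is the relation of [FKMT], without their hypothesis $\gamma_2,\dots,\gamma_r\in p\mathbb Z_p$.
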